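\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Portraits with a critical $4$-cycle]{Portraits of quadratic rational maps with a critical $4$-cycle: the three remaining curves}
\author{Claude}
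\date{Autonomous unpublished manuscript}
\keywords{Periodic point, dynamical modular curve, Prym variety, Chabauty's method}
\subjclass{Primary 37P05; Secondary 11G30}

\begin{document}

\begin{abstract}
Dunaisky and Krumm listed five possible graphs of rational pre-periodic points for a quadratic rational map over $\Q$ with a critical point of period four. Their theorem assumes that the map has no rational cycle of length greater than four, and that all rational points are known on three curves of genera $5$, $5$ and $6$. We remove the second assumption by determining the rational points on these curves. We also remove the first for an explicit set of parameters of density $13/16$, and we deduce unconditionally that three of the five graphs occur infinitely often while the other two occur once each.
\end{abstract}

\maketitle

\section{Introduction}
Let $\phi\in\Q(x)$ be a rational function of degree at least two, viewed as a self-map of $\PP^1$. A point is \textbf{periodic} if it is fixed by some iterate $\phi^n$ with $n\ge1$, and the least such $n$ is its \textbf{period}. A point is \textbf{pre-periodic} if its orbit contains a periodic point. The rational pre-periodic points, joined by the edges $P\to\phi(P)$, form a finite directed graph. Its isomorphism class $G(\phi,\Q)$ is the \textbf{portrait} of $\phi$. We write $G_{\le4}(\phi,\Q)$ for the union of the components whose cycle has length at most four.

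\subsection{Quadratic maps with a periodic critical point}
A conjecture of Morton and Silverman \cite{MS} predicts that there are only finitely many portraits in each degree. Zhang \cite{Zhang} has recently proved this for the polynomials $x^d+c$ with $d\ge3$, but the conjecture is open in degree two. Poonen \cite{Poonen} classified the portraits of quadratic polynomials with no rational cycle of length greater than three. Canci and Vishkautsan \cite{CV,Vish} obtained conditional classifications for quadratic maps with a critical cycle of length two or three.

Critical cycles of length four were treated by Dunaisky and Krumm \cite{DK}. By \cite[Proposition 2.8]{DK}, a quadratic map over $\Q$ with a $4$-periodic critical point has only one such point, and is conjugate over $\Q$ to
\[
\phi_c=\frac{(c+c^2-c^3)x-c^2}{(c^3-c^2-c+1)x^2-(c^3-c^2-c)x-c^2}
\]
for some $c\in\Q\setminus\{0,\pm1\}$. They found the following five portraits.
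\begin{itemize}
\item[I1:] the critical cycle and its three non-periodic preimages ($7$ vertices).
\item[I2:] I1 together with two preimages of the non-periodic point that maps to the periodic critical point ($9$ vertices).
\item[I3:] I1 together with a $2$-cycle and its two non-periodic preimages ($11$ vertices).
\item[F1:] I1 together with a fixed point and its other preimage ($9$ vertices).
\item[F2:] the union of I2 and I3 along I1 ($13$ vertices).
\end{itemize}
Their main theorem \cite[Theorem 1.1(b)]{DK} states that $G(\phi_c,\Q)$ is in this list, under two hypotheses. One is that $\phi_c$ has no rational point of period greater than four. The other is that their search found all rational points on three dynamical modular curves, called $Y(2,\infty)$, $Y_1(2,2)$ and $F$, of genera $5$, $6$ and $5$. We know of no later work on these curves.

\subsection{Main results}
Our main theorem removes the second hypothesis, and identifies the portrait attached to each parameter. Put
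\[
\Delta_1=t^4+2t^3-5t^2-2t+5,\qquad \Delta_2=t^4-4t+4.
\]

\begin{thm}\label{main}
Let $c\in\Q\setminus\{0,\pm1\}$. The graph $G_{\le4}(\phi_c,\Q)$ is {\rm F1} if $c=1/6$ and {\rm F2} if $c=5/2$. For all other $c$ it is {\rm I2} if $\Delta_1(c)$ is a square, {\rm I3} if $\Delta_2(c)$ is a square, and {\rm I1} if neither is a square.

In particular, if a quadratic map over $\Q$ has a $4$-periodic critical point and no rational point of period greater than four, then its portrait is one of these five.
\end{thm}

This puts the family on the same footing as the quadratic polynomials in Poonen's theorem. We are not able to remove the hypothesis on periods for every $c$, but we can do so for most $c$. In the next statement, a congruence modulo $p$ includes the condition that $c$ is $p$-integral.

\begin{thm}\label{periods}
Suppose that $c\in\Q\setminus\{0,\pm1\}$ satisfies at least one of
\[
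c\equiv2\pmod 3,\qquad c\equiv2,3,4\pmod 5,\qquad c\equiv2,3,4,5\pmod 7.
\]
Then $\phi_c$ has no rational point of period greater than four. Hence its whole portrait is given by Theorem \ref{main}.
\end{thm}

When ordered by height, these parameters have density $1-\frac34\cdot\frac36\cdot\frac48=\frac{13}{16}$. The two theorems give an unconditional and sharper form of \cite[Theorem 1.2]{DK}.

\begin{thm}\label{infinite}
Among conjugacy classes of quadratic maps over $\Q$ with a $4$-periodic critical point, each of {\rm I1}, {\rm I2}, {\rm I3} is the portrait of infinitely many, and each of {\rm F1}, {\rm F2} is the portrait of exactly one.
\end{thm}

\subsection{Methods}
Two of the three curves are double covers of elliptic curves of rank one, and the third maps to a hyperelliptic curve of genus three. We apply the method of Chabauty and Coleman \cite{McP} to the two Prym varieties and to the hyperelliptic Jacobian. These have dimensions $4,5,3$ and turn out to have ranks $2,3,2$. Prym varieties were used earlier to find rational points by Bruin \cite{Bruin}, among others.

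The ranks are bounded by a version, over a base of genus one, of the descent of Poonen and Schaefer \cite{PS}. For the link between such descents and quaternion algebras, compare Creutz and Viray \cite{CrV}. The descent involves number fields of degrees eight and nine. We control their class numbers with discriminant bounds, as Masley \cite{Masley} did for abelian fields, and the critical cycle supplies most of the units that we need.

\subsection{Outline}
Section \ref{curves_section} gives equations for the curves. Section \ref{fields_section} studies the fields generated by their branch points, and Section \ref{rank_section} carries out the descent. The rational points are determined in Section \ref{points_section}. Theorems \ref{main}--\ref{infinite} are proved in Section \ref{portraits_section}.

\subsection{Computations}
The new arguments use no machine computation; the longest calculations are those of the two discriminants in \eqref{disc}. We do quote computer-assisted results, namely the unconditional parts of \cite[Proposition 5.2]{DK} and standard data on two elliptic curves.

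\section{Dynamical modular curves}\label{curves_section}
In this section we present the curves as double covers. Let
\[
f_t(z)=\frac{(z-a)(z-b)}{z^2},\qquad a=\frac1{t+1},\quad b=\frac{t-1}{t}.
\]
The substitution $x=z/(z-b)$ conjugates $f_c$ to $\phi_c$. The critical cycle is now $0\mapsto\infty\mapsto1\mapsto a\mapsto0$, and $b$ is the non-periodic preimage of $0$. Put
\[
A=t^2-t-1,\qquad B=t^3-t.
\]
In the coordinate $r=2(t-1)/w-(t^2+t-1)$, the equation $f_t(w)=z$ becomes
\begin{equation}\label{cover}
r^2=h:=A^2+4Bz,\qquad\text{or}\qquad \rho^2+A\rho=Bz\quad\text{with }r=A+2\rho.
\end{equation}

With $Z=(t+1)z$, the equation $f_t(z)=b$ defines the curve
\[
E_1:\quad Z^2-(t^2+t-1)Z+t^2-1=0.
\]
The $2$-cycle of $f_t$ consists of the roots of $t(t+1)w^2-(t^2+2t-2)w+t-1$. Two points $w,z$ forming a fiber of $f_t$ satisfy $1/w+1/z=(t^2+t-1)/(t-1)$, so the other two preimages of the $2$-cycle are given by
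\[
E_2:\quad z^2-t^2z+t-1=0.
\]
The quadratic defining $E_i$ has discriminant $\Delta_i$. We have $\disc\Delta_1=-2^8\cdot61$ and $\disc\Delta_2=2^8\cdot37$, and the resultant of $\Delta_1$ and $\Delta_2$ is the prime $569$.

All curves are taken to be smooth and projective. The equation of $E_i$ defines a double cover $\calE_i$ of $\PP^1_\Z$. It is regular, its fibers are integral, and it is smooth at $2$. The functions $(x,y)=(Z,t(Z-1))$ and $(x,y)=(z,-tz)$ identify $E_1$ and $E_2$ with
\[
y^2+xy=x^3-2x+1\qquad\text{and}\qquad y^2+y=x^3-x.
\]
These are the curves 61a1 and 37a1. Each has Mordell--Weil group $\Z$ and trivial Tate--Shafarevich group \cite{Cremona,Miller}.

Let $X_i\to E_i$ be the double cover \eqref{cover}. Then $X_1$ and $X_2$ are the smooth models of $Y(2,\infty)$ and $Y_1(2,2)$. The curve $F$ is the fiber product of $E_1$ and $E_2$ over the $t$-line, so it maps to
\[
H:\quad r^2=h:=\Delta_1\Delta_2=C^2+4(t-1)^4(t+1),\qquad C=t^4+t^3-3t^2-2t+4.
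\]
The model $\rho^2+C\rho=(t-1)^4(t+1)$ of $H$ is smooth at $2$. A point of any of these curves is called a \textbf{cusp} if $t\in\{0,\pm1,\infty\}$.

\begin{thm}\label{points}
Every rational point of $X_1$ or $X_2$ is a cusp. Every rational point of $H$ has $t\in\{\pm1,\infty,5/2\}$.
\end{thm}

The proof occupies the next three sections.

\section{Fields of definition of the branch points}\label{fields_section}
In this section we collect the facts about number fields that the descent requires; the outcome is Proposition \ref{kernel}. The norm of $h$ from $\Q(E_i)$ to $\Q(t)$ is
\begin{align*}
G_1&=5t^8-12t^7+6t^6+4t^5-t^4+4t^3-14t^2+8t+1,\\
G_2&=4t^9-7t^8+4t^7+2t^6-16t^5+19t^4+4t^3-14t^2+4t+1.
\end{align*}
The Euclidean algorithm and Sturm's theorem show that $G_1$ has two real roots, that $G_2$ has three, and that
\begin{equation}\label{disc}
\disc G_1=-2^{32}\cdot292063,\qquad \disc G_2=-2^{32}\cdot9494077.
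\end{equation}
Both odd factors are squarefree. In particular the zeros of $h$ are simple. On $E_1$, the function $h$ has two poles of order $4$. On $E_2$ it has a pole of order $4$ at $(t,z)=(\infty,0)$, and a pole of order $5$ at the other point $O$ with $t=\infty$. Set
\[
K_i=\Q[t]/(G_i),\qquad L_i=\Q[t]/(\Delta_i).
\]
We identify $K_i$ with the ring of functions on the zero scheme of $h$ in $E_i$, so that $z\in K_i$.

\subsection{The prime $2$}\label{two}
To each of these four algebras we attach a closed point $\frm$ with local ring $R$, and a ring $\Lambda=R[\alpha]$ defined by two relations:
\[
\begin{array}{c|l|ll}
K_i & 2=A=0\text{ on }\calE_i & 2\alpha=A, & \alpha^2=-Bz\\
L_1 & 2=A=0\text{ on }\PP^1_\Z & 2\alpha=t^2+t-1, & \alpha^2=t^2-1\\
L_2 & 2=t=0\text{ on }\PP^1_\Z & 2\alpha=t^2, & \alpha^2=t-1.
\end{array}
\]

\begin{lem}\label{dvr}
The algebras $K_1,K_2,L_1,L_2$ are fields. In each case $\Lambda$ is the valuation ring of a prime $\frp$ above $2$, with ramification index and residue degree $(4,2)$, $(2,4)$, $(2,2)$, $(4,1)$ respectively. The only other prime above $2$ is a prime $\frq$ of $K_2$ of local degree one, at which $t$ and $z$ have valuations $-2$ and $-4$.
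\end{lem}

\begin{proof}
The ring $\Lambda$ is local of dimension at least one. We exhibit a generator $\varpi$ of its maximal ideal.

For $K_1$ we have $\frm=(2,A,z-1)$, with residue field $\F_4$. Put $\varpi=\alpha+t$. Then
\begin{equation}\label{K1rel}
\varpi^2=B(1-z),\qquad (t+1)(z-1)^2=2z(\varpi-t-1+1/z),
\end{equation}
the second relation being the equation of $E_1$. Thus $z-1$ and $2$ are unit multiples of $\varpi^2$ and $\varpi^4$.

For $K_2$ we have $\frm=(2,A)$, with residue field $\F_{16}=\F_2(\zeta)$, where $\zeta^4=\zeta+1$. We may take the residues of $t,z,\alpha$ to be $\zeta^{10},\zeta^7,\zeta^6$. For $\varpi=\alpha+t+z$ we find
\[
\varpi^2=2\bigl(1+tz+\alpha(1+t+z-tz)\bigr),
\]
and the last factor has residue $\zeta^4\neq0$.

For $L_1$ put $\varpi=\alpha-t-1$, so that $\varpi^2=2(t+1)(t-\alpha)$. For $L_2$ we have $t=\alpha^2+1$ and $\alpha^4+2\alpha^2-2\alpha+1=0$, which is an Eisenstein equation for $\varpi=\alpha-1$.

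Hence $\Lambda$ is a discrete valuation ring with the stated invariants. Comparing degrees, and noting that $G_2$ has no rational root, we see that the algebras are fields. The last assertion follows from the Newton polygon of $G_2$ and the relation $z=-A^2/4B$.
\end{proof}

\subsection{Class numbers}
\begin{lem}\label{class}
The four fields have odd class number.
\end{lem}

\begin{proof}
The discriminant of $\Z_2[t]\subset K_{i,\frp}$ has valuation $32$ by \eqref{disc}; for $i=2$, note that the two factors of $G_2$ over $\Z_2$ have unit resultant. The integral elements $\alpha^jt^k$, with $0\le j\le3$ and $0\le k\le1$, span a lattice containing $\Z_2[t]$ with index $2^{12}$. Therefore $|d_{K_1}|\le2^8\cdot292063$ and $|d_{K_2}|\le2^8\cdot9494077$. If the class number of $K_i$ were even, an unramified quadratic extension would be a field of degree $n$ and discriminant $d$, with $r_1$ real places, such that
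\begin{equation}\label{small}
(n,r_1)=(16,4),\ \tfrac1n\log|d|<2.27,\quad\text{or}\quad (n,r_1)=(18,6),\ \tfrac1n\log|d|<2.41.
\end{equation}

Let $T(x)=9(\sin x-x\cos x)^2/x^6$ be Tartar's function. The unconditional bound of Odlyzko and Poitou \cite{Poitou} states that every number field satisfies
\[
\frac1n\log|d|\ge\gamma+\log4\pi-\frac{12\pi}{5n}-I_1+\frac{r_1}n(1-I_2),
\]
where $\gamma$ is Euler's constant and
\[
I_1=\int_0^\infty\frac{1-T(x)}{\sinh x}\,dx,\qquad I_2=\int_0^\infty\frac{1-T(x)}{2\cosh^2(x/2)}\,dx.
\]
Put $J_k=\int_0^\infty(1-T(x))e^{-kx}dx$. Since $0\le 1-T(x)\le x^2/5$, we have $J_k\le2/(5k^3)$. The formula $T(x)=\frac3{80}\int_0^2(32-40s^2+20s^3-s^5)\cos(sx)\,ds$ gives
\begin{align*}
2J_1&=\tfrac{103}{20}+\tfrac{63}{80}\log5-\tfrac{27}5\arctan2=0.43882\ldots,\\
4J_2&=\tfrac{64}5+\tfrac{72}5\bigl(\log2-\tfrac\pi2\bigr)=0.16185\ldots.
\end{align*}
Hence $I_1=2\sum_{k\text{ odd}}J_k<0.481$ and $I_2\le2J_1-4J_2+6J_3<0.366$. The lower bound therefore exceeds $2.31$ in the first case of \eqref{small} and $2.419$ in the second, a contradiction.

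The integral elements $1,t,\alpha,t\alpha$ show that $|d_{L_1}|\le976$ and $|d_{L_2}|\le592$. The signatures are $(2,1)$ and $(0,2)$, so both Minkowski bounds are less than $4$. The field $L_1$ has no prime of norm $2$ or $3$. The field $L_2$ has one of each, and both are principal because $\alpha-1$ and $\alpha+1$ have norms $2$ and $6$.
\end{proof}

\subsection{Square classes}
For each of the four fields $K$, let $V(K)\subset K^*/K^{*2}$ be the group of classes with even valuation at every finite prime. By Lemma \ref{class} it is the group of units modulo squares. Its dimension over $\F_2$ is thus $5,6,3,2$ for $K_1,K_2,L_1,L_2$.

The relations defining $\Lambda$ show that $\partial=d/d\alpha$ is a well-defined $R$-linear derivation $\Lambda\to\Lambda/2\Lambda$. Representing classes by elements $u\in\Lambda^*$, we obtain a homomorphism
\[
\chi:V(K)\to\Lambda/2\Lambda,\qquad \chi(u)=\partial u/u.
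\]
It vanishes on every class that comes from $R^*$.

\begin{prop}\label{kernel}
The kernel of $\chi$ has dimension at most $3$ for $K_2$, and at most $1$ for $K_1$, $L_1$ and $L_2$.
\end{prop}

\begin{proof}
\emph{The field $K_1$.} Modulo $A$, $t^2-t+1$ and $t^2+t+1$, the polynomial $G_1$ is congruent to $16t$, $16(1-t)$ and $16$. So these quadratics are units at the odd primes where $t$ is integral, and have even valuation at the other odd primes. Their halves are $\alpha$, $\alpha+1$ and $\varpi+1$, which are units at $\frp$. These three elements therefore lie in $V(K_1)$, as does $2$.

In $\Lambda/2\Lambda=\F_4[\varpi]/(\varpi^4)$, where $t^2+t+1=0$, the three elements have images
\[
\frac1{\varpi+t},\qquad\frac1{\varpi+t+1},\qquad\frac1{\varpi+1}.
\]
The constant terms span $\F_4$, and the sum of the three images is $\varpi^2$. By \eqref{K1rel},
\[
\chi(2)=\frac1{\varpi+t+1+1/z}=\frac1{\varpi+t+t\varpi^2}=\chi(\alpha)+t^2\varpi^2.
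\]
So $\chi$ has rank at least $4$.

\emph{The field $K_2$.} The elements $\alpha$, $\alpha+1$, $\alpha+t$, $\alpha+1-z$ have squares
\[
-Bz,\qquad t(t-1)\bigl(1-(t+1)z\bigr),\qquad B(1-z),\qquad (1-t)z(z+t-1).
\]
Since $G_2(0)=G_2(\pm1)=1$, the elements $t$ and $t\pm1$ are units away from $2$. So are $z$, $1-(t+1)z$, $1-z$ and $z+t-1$, because their norms from $\Q(E_2)$ to $\Q(t)$ are $t-1$, $-t$, $t-t^2$ and $B$. The four elements all have valuation $-5$ at $\frq$, and have residues $\zeta^6,\zeta^{13},\zeta^7,\zeta^5$ at $\frp$. Their ratios are therefore units. The inverses of the residues are
\[
\zeta^3+\zeta,\qquad\zeta^2,\qquad\zeta^2+1,\qquad\zeta^2+\zeta+1,
\]
which are independent over $\F_2$. So $\chi$ has rank at least $3$.

\emph{The quartic fields.} In $L_1$, the element $\alpha$ is a unit because $\Delta_1(\pm1)=1$, and $\alpha+t$ is a unit because $\alpha^2-t^2=-1$. Modulo $\frp$ their images under $\chi$ are $t$ and $1$, so the rank is at least $2$. In $L_2$, the element $\alpha$ is a unit with $\chi(\alpha)\ne0$.
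\end{proof}

\section{Mordell--Weil ranks}\label{rank_section}
In this section $\kappa:X\to Y$ is one of the covers $X_1\to E_1$, $X_2\to E_2$, $H\to\PP^1$, and $\iota$ is its involution. All divisors are defined over $\Q$. Our aim is to bound the rank of the finitely generated group
\[
M=\ker(\kappa_*:\Pic X\to\Pic Y).
\]
Let $\calY$ be $\calE_1$, $\calE_2$ or $\PP^1_\Z$, and let $\calX$ be its normalization in $\Q(X)$. The equations in $\rho$ show that $\calX\to\calY$ is \'etale over the generic point of every fiber. Let $\theta$ be the zero scheme of $h$ on $Y$. Its ring of functions $L$ is $K_1$, $K_2$ or $L_1\times L_2$.

Call $g\in\Q(Y)^*$ \textbf{admissible} if its divisor on $\calY$ has no vertical component, and $\dv g=\kappa_*D$ on $Y$ for some divisor $D$ avoiding the zeros and poles of $h$. Let $S\subset L^*/L^{*2}$ be the group of values $g(\theta)$ of admissible functions. It contains the nontrivial class $-1$. For admissible $g$, Weil reciprocity gives
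\begin{equation}\label{weil}
g(\dv h)=h(\kappa_*D)=r(D)^2\in\Q^{*2}.
\end{equation}

\begin{lem}\label{descent}
We have $\dim M/2M\le\dim S+1$ for $X_1$, and $\dim M/2M\le\dim S$ for $X_2$ and $H$.
\end{lem}

\begin{proof}
Let $M_0=(1-\iota)\Pic X$. Since $\iota$ acts on $M$ as $-1$, we have $2M\subset M_0\subset M$. The map $1-\iota$ makes $M_0/2M$ a quotient of $\Pic X/(M+\kappa^*\Pic Y)$, and $\kappa_*$ embeds the latter group in $\Pic Y/2\Pic Y$. So $\dim M_0/2M$ is at most $2$ for $X_1$ and at most $1$ for $H$. It is also at most $1$ for $X_2$, because the point above $O$ has odd degree and is killed by $1-\iota$.

It remains to show that $\dim M/M_0\le\dim S-1$. The fibers of $\calY$ are integral, so every class in $M$ is represented by a pair $(D,g)$ as above. We claim that $[D]\in M_0$ whenever $g(\theta)$ is a square. Since $(0,-1)$ is such a pair, the claim makes $M/M_0$ a quotient of $S/\langle-1\rangle$, as required.

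Suppose then that $g(\theta)$ is a square, and let $\beta\in\Br\Q(Y)$ be the class of the quaternion algebra $(h,g)$. It is unramified at the points of $Y$ that split in $X$. It is unramified at the inert points, where $g$ has even order, and at $\theta$ by assumption. In the case of $X_2$, \eqref{weil} shows that $g(O)$ is a square, so $\beta$ is also unramified at $O$. At the generic point of a fiber the cover is \'etale and $g$ is a unit, so $\beta$ extends there too.

By purity on regular surfaces, $\beta\in\Br\calY$. The Brauer group of a regular, flat, proper curve over $\Z_p$ is zero (see \cite{Groth} for both facts), so $\beta$ vanishes on $Y_{\Q_p}$ for every $p$. Each component of $Y(\R)$ contains a point with $t=0$, where $h>0$. Hence $\beta$ vanishes on $Y(\R)$, and so on $Y_\R$ by Witt's theorem. As $Y$ has a rational point, the locally trivial classes in $\Br Y$ form the Tate--Shafarevich group of its Jacobian, which is trivial. Thus $\beta=0$, and $g$ is the norm of some $\xi\in\Q(X)^*$. Now $\kappa_*(D-\dv\xi)=0$, so $D-\dv\xi=(1-\iota)D'$ for some divisor $D'$.
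\end{proof}

\begin{lem}\label{local}
Let $\frl$ be a prime of a field factor $K$ of $L$, and let $y\in\calY$ be the reduction of $\theta$ at $\frl$. If $\calX$ is regular above $y$ and $g$ is admissible, then $g(\theta)\in u(\theta)K^{*2}$ for some $u\in\calO_{\calY,y}^*$. In particular, $g(\theta)$ has even valuation at $\frl$.
\end{lem}

\begin{proof}
By regularity, the closure of $D$ is the divisor of a function $\xi$ near the fiber over $y$. Then $u=g/(\xi\cdot\iota\xi)$ is a unit at $y$, and $\xi\cdot\iota\xi$ takes a square value at a branch point.
\end{proof}

\begin{prop}\label{ranks}
The rank of $M$ is at most $2$ for $X_1$, at most $3$ for $X_2$, and at most $2$ for $H$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{local}, first for $\frl$ odd. The discriminants of $G_i$ and $\Delta_i$ have squarefree odd part, so the closure in $\calY$ of each point of $\theta$ is regular away from $2$. Exclude for the moment the two primes of degree one, in $L_1$ and $L_2$, given by the common root of $\Delta_1$ and $\Delta_2$ modulo $569$. Then no other component of $\dv h$ passes through $y$, where we replace $h$ by $h/t^4$ if $t(y)=\infty$. (This happens only for $X_1$.) So $h$ is part of a regular system of parameters at $y$, and the cover $r^2=h$ is regular above $y$.

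At the prime $\frp$ of $K_i$, the local ring of the model \eqref{cover} is regular, because its quotient by $r$ is the discrete valuation ring $\Lambda$, with $\alpha=-\rho$. At $\frq$, the point $y$ is the reduction of $O$. There $\tau=A^2/(Bz)$ is a unit multiple of $1/t$, and with $s=A/\rho$ the cover takes the smooth form
\begin{equation}\label{atO}
s^2=\tau(1+s).
\end{equation}
Finally, $H$ has a smooth model at $2$.

For $X_1$ and $X_2$, Lemma \ref{local} now gives $S\subset\ker\chi\subset V(K_i)$. The bounds follow from Proposition \ref{kernel} and Lemma \ref{descent}.

For $H$, the valuations of $g(\theta)$ at the two excluded primes have the same parity by \eqref{weil}. So a subgroup of index at most $2$ in $S$ lies in the product of the two kernels of $\chi$, and $\dim M/2M\le\dim S\le3$. The factorization $h=\Delta_1\Delta_2$ gives a point of order two in $M$, so the rank is at most $2$.
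\end{proof}

\section{Rational points}\label{points_section}
In this section we prove Theorem \ref{points}. Fix a prime $p$ and regular differentials $\omega_1,\dots,\omega_d$ on $X$ with $\iota^*\omega_j=-\omega_j$. Integration gives a homomorphism $\lambda:\Pic^0X\to\Q_p^d$, computed inside a residue disc by integrating power series term by term \cite{McP}. Since $\lambda((1-\iota)D)=2\lambda(D)$, the image of $\lambda$ spans a space whose dimension is at most the rank of $M$.

In each case we find as many independent vectors $\lambda(D)$ as Proposition \ref{ranks} allows. A combination of the $\omega_j$ orthogonal to them then has integral zero between any two rational points; we call it \textbf{annihilating}. Suitably scaled, our vectors will be independent modulo $p$. Hence any solution of the orthogonality relations modulo a power of $p$ lifts to an annihilating differential.

When $p=2$ and $\omega=\sum e_ks^k\,ds$ has integral coefficients, we use the congruence of power series
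\begin{equation}\label{tiny}
\Phi(\sigma):=\frac12\int_0^{2\sigma}\omega\equiv e_0\sigma+e_1\sigma^2+2e_3\sigma^4\pmod4.
\end{equation}
By Strassmann's theorem, $\Phi$ has at most two zeros in $\Z_2$ if $e_1$ is odd, and only one if $e_0$ is odd and $e_1$ is even. By \eqref{tiny} it suffices to know expansions modulo the ideal $(4,2s^2,s^4)$, and the tables below are to be read in this way.

Above a residue disc of $\calE_i$ on which $Bz/A^2\equiv0\pmod2$, the curve $X_i$ has two discs, which are exchanged by $\iota$. We always work on the one with $\rho/A\equiv0\pmod 2$. There $r/A\equiv1\pmod 2$ as a power series in the local parameter $s$. If $s=0$ is a cusp with $t$ finite, then also $r=A+2Bz/A+O(s^2)$.

\subsection{The curve $X_2$}
Take $p=2$. We use the regular differentials $\psi\eta$, where
\[
\eta=\frac{dz}{(1-2tz)r},\qquad\psi\in\langle1,\,t,\,t^2,\,z,\,tz\rangle.
\]
The set $\calE_2(\F_2)$ has five points. Each of the three affine discs contains two cusps. Let $(t_0,z_0)$ be one of them, put $s=z-z_0$, and let the other be at $s=2\sigma$. The last column below lists $\Phi(\sigma)$ modulo $4$ for the five basis elements.
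\[
\begin{array}{c|c|c|c|r|c}
(t_0,z_0)&t&\eta/ds&\text{other cusp}&\sigma&\Phi(\sigma)\\\hline
(1,0)&1+s+s^2+s^3&-1+s+s^2&(-1,2)&1&(0,1,0,1,1)\\
(0,1)&2s+s^2&-1+2s+s^2&(0,-1)&-1&(3,2,0,0,0)\\
(1,1)&1+s+s^3&1+s&(-1,-1)&-1&(0,3,0,1,2)
\end{array}
\]
The three vectors are independent modulo $2$. So there are annihilating differentials $\psi_1\eta$ and $\psi_2\eta$ with
\[
\psi_1\equiv t^2,\qquad\psi_2\equiv2+t+z+2tz\pmod4.
\]
The coefficient $e_1$ is odd for $\psi_1$ on the first and third discs, and for $\psi_2$ on the second. The cusps are therefore the only rational points in these discs.

On the disc of $(t,z)=(\infty,0)$, take $s=z$, so that $1/t=s+O(s^2)$. Then
\[
(\psi_1+\psi_2)\eta\equiv\frac{t^2+t+z}{t^2+t+1}\,ds\equiv(1+O(s^2))\,ds\pmod2,
\]
and the cusp is again the only rational point.

Above the disc of $O$ we use the parameter $s\in2\Z_2$ of \eqref{atO}. The form $dz/(1-2tz)$ is a unit multiple of $d\tau$. Moreover $d\tau=s(s+2)(1+s)^{-2}ds$ and $r=A(s+2)/s$. Hence
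\[
\psi_2\eta=\Psi(\tau)\,\frac{ds}{1+s},
\]
where $\Psi\in\Z_2[[\tau]]$ is a unit multiple of $\psi_2\tau/A$. Only the term in $tz$ contributes to $\Psi(0)$, so $\Psi(0)\equiv2\pmod4$. As $\tau/(1+s)=s^2-2s^3+\cdots$, we get $e_0\equiv e_1\equiv2\pmod4$ and $e_3\equiv0\pmod2$. Thus $\Phi\equiv2\sigma+2\sigma^2\pmod 4$, and $\Phi$ has at most two zeros. The points $s=0$ and $s=-2$ are fixed by $\iota$, so both are zeros. The first is a cusp. The second has $r=0$, and is not rational because $G_2$ has no rational root. This proves Theorem \ref{points} for $X_2$.

\subsection{The curve $X_1$}
Again take $p=2$, and use the differentials $\psi\eta$ with
\[
\eta=\frac{dt}{(2Z-t^2-t+1)r},\qquad\psi\in\langle1,\,t,\,t^2,\,Z\rangle.
\]
The set $\calE_1(\F_2)$ consists of two affine points and two points at infinity. On the affine discs put $s=t-1$. We find the following, the last column again being taken modulo $4$.
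\[
\begin{array}{c|c|c|c}
(t_0,Z_0)&Z&\eta/ds&\Phi(-1)\\\hline
(1,0)&2s+s^2+s^3&1+2s+s^2&(1,0,3,0)\\
(1,1)&1+s+s^3&-1+s^2&(1,2,3,0)
\end{array}
\]
In the first row, $\sigma=-1$ is the rational point $(t,Z,r)=(-1,0,1)$, so this row gives one vector $\frac12\lambda(D)$.

For a second vector, let $\varepsilon^2=\varepsilon+1$, and let $Q$ be the point $(t,Z,\rho)=(\varepsilon,\varepsilon^2,\varepsilon)$. The point $\iota Q$ has $\rho=-\varepsilon$, so it lies in the same residue disc over $\Z_2[\varepsilon]$. The function $\rho$ is a coordinate on this disc, and $\eta\equiv d\rho/(Z+\rho A)\pmod2$. The reduced cover is ramified at the reduction of $Q$, so $A$, $Z-\varepsilon^2$ and $\psi-\psi(Q)$ vanish there to order at least two. By \eqref{tiny},
\[
\frac12\int_{\iota Q}^Q\psi\eta\equiv\frac{\psi(Q)}{\varepsilon}\pmod2.
\]
Let $D$ be the sum of $Q-\iota Q$ and its conjugate. Taking traces gives $\frac12\lambda(D)\equiv(1,0,1,1)\pmod2$, which is independent of the first vector. So there are annihilating differentials $\psi_1\eta$ and $\psi_2\eta$ with
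\[
\psi_1\equiv t,\qquad\psi_2\equiv1+t^2\pmod2.
\]

On both affine discs, $\psi_1$ gives $\Phi\equiv\sigma+\sigma^2\pmod2$. Hence $\Phi$ has one even zero, namely $\sigma=0$, and one odd zero. On the first disc both are cusps. On the second disc we have $\Phi(-1)\equiv2\pmod4$, since the two rows of the table differ by $(0,2,0,0)$. The odd zero therefore has $\sigma\equiv1\pmod4$, that is, $t\equiv3\pmod8$.

We claim that no point of $E_1(\Q)$ in this disc has $t\equiv3\pmod8$. In the formal group of $y^2+xy=x^3-2x+1$, doubling is $u\mapsto2u-u^2+O(u^3)$, and this is divisible by $8$ for every even $u$. So the kernel of $\calE_1(\Z/8\Z)\to\calE_1(\F_2)$ has exponent two. As $E_1(\Q)$ is cyclic, its points in any one disc occupy at most two classes modulo $8$. In our disc these are the classes of $(t,Z)=(1,1)$ and $(-1,-1)$, which proves the claim.

At the point at infinity where $Z/t^2\equiv1$, the cover reduces to $u^2+u=1$ with $u=\rho/A$, so there are no $\Q_2$-points above its disc. At the other, take $s=1/t$. Then $\psi_2\eta\equiv(1+O(s^2))\,ds\pmod2$, so the cusp is the only rational point. This proves Theorem \ref{points} for $X_1$.

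\subsection{The curve $H$}
Take $p=3$, a prime of good reduction, and use the differentials $\psi\,dt/r$ with $\psi\in\langle1,t,t^2\rangle$. The points $(t,r)=(1,1)$ and $(5/2,-575/16)$ lie in one residue disc. The points $(-1,\pm3)$ lie in another, on which $r$ is a parameter. After division by $3$, the two corresponding vectors are congruent modulo $3$ to unit multiples of $(1,1,1)$ and $(1,-1,1)$. So there is an annihilating differential $\omega$ with $\psi\equiv t^2-1\pmod3$.

There are no points with $t\equiv0\pmod3$, because $h(0)=20$. On the other discs we write $\omega=\sum e_ks^k\,ds$ and apply Strassmann's theorem to
\[
\int_0^{3\sigma}\omega\equiv3e_0\sigma+\tfrac92e_1\sigma^2+9e_2\sigma^3\pmod{27}.
\]
On each disc at infinity $e_0$ is a unit, so the only zero is at $t=\infty$. On the disc of $(1,1)$, with $s=t-1$, we have $r=1-s+\cdots$ and $(e_0,e_1,e_2)\equiv(0,2,0)\pmod 3$. There are at most two zeros, and these are at $t=1$ and $t=5/2$. The same holds on the image of this disc under $\iota$. On the disc $t\equiv-1$, with $s=r$, the series is even, $e_0$ is divisible by $3$, and $e_2$ is a unit. There are at most three zeros, and these are $r=\pm3$ and the irrational point $r=0$. This completes the proof of Theorem \ref{points}.\qed

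\section{Portraits with a critical $4$-cycle}\label{portraits_section}
In this section we return to the maps $f_c$, with $c\in\Q\setminus\{0,\pm1\}$, and prove the theorems of the introduction.

\subsection{Proof of Theorem \ref{main}}
We use the following unconditional result.

\begin{prop}[{\cite[Proposition 5.2(a),(c),(d)]{DK}}]\label{DKprop}
The map $f_c$ has no rational $3$-cycle, no rational $4$-cycle other than the critical one, and no rational fixed point unless $c=1/6$. Of the three non-periodic preimages of the critical cycle, the two other than $b$ have no rational preimage.
\end{prop}

The point $b$ has two rational preimages if $\Delta_1(c)$ is a square, and none otherwise. They have no rational preimages, by Theorem \ref{points} for $X_1$. So the component of the critical cycle is I2 if $\Delta_1(c)$ is a square, and I1 otherwise.

There is a rational $2$-cycle exactly when $\Delta_2(c)$ is a square, and it is unique. It could contain the critical point $2(c-1)/(c^2+c-1)$ only if $c^4-c^2-2c+3=0$, which has no rational solution. So the cycle has two non-periodic preimages. They have no rational preimages, by Theorem \ref{points} for $X_2$.

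By Theorem \ref{points} for $H$, the numbers $\Delta_1(c)$ and $\Delta_2(c)$ are both squares only for $c=5/2$, where they equal $(25/4)^2$ and $(23/4)^2$. Finally, for $c=1/6$ neither is a square. In that case the only rational fixed point is $2$, and its other preimage $15/7$ has no real preimage by \eqref{cover}. Together with Proposition \ref{DKprop}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{periods}}
The theorem follows from the next two propositions.

\begin{prop}
Let $p\in\{5,7\}$, and let $c\in\Z_p$ with $c\not\equiv0,\pm1\pmod p$. Then every cycle of $f_c$ in $\PP^1(\Q_p)$ has length at most four.
\end{prop}

\begin{proof}
The map has good reduction. As $p\ge5$, a cycle that reduces to an $m$-cycle with multiplier $\mu$ has length $m$, or else $\mu\ne0$ and the length is $m$ times the order of $\mu$ \cite[Theorems 2.21 and 2.28]{ADS}.

By \eqref{cover}, the reduced map takes $(p+3)/2$ values on $\PP^1(\F_p)$. Four of them form the critical cycle, whose multiplier is zero. This settles the case $p=5$. For $p=7$ and $c\equiv2,3,4,5$, the fifth value is $2,5,6,3$ respectively. It is periodic only for $c\equiv3$ and $c\equiv5$, when it is fixed with multiplier $1$ and $-1$ respectively.
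\end{proof}

\begin{prop}
Let $p\in\{3,5\}$, and let $c\equiv-1\pmod p$ with $c\neq-1$. Then every cycle of $f=f_c$ in $\PP^1(\Q_p)$ has length at most four.
\end{prop}

\begin{proof}
Let $v$ be the $p$-adic valuation. We have $v(a)=-k<0$ and $b\equiv2\pmod p$. Partition $\PP^1(\Q_p)$ into
\[
U_0=2+p\Z_p,\quad U_1=\Z_p\setminus U_0,\quad U_2=\{-k<v(z)<0\},\quad U_3=\{v(z)\le-k\},
\]
with $\infty\in U_3$.

On $U_1$, the map $f^2$ is a quotient of integral polynomials with unit denominator, and it reduces to $1+z^2/(z-2)$. This function preserves $\F_p\setminus\{2\}$. Its cycles there are $\{0,1\}$ and, for $p=5$, the fixed point $4$. Each contains a critical point, so it lifts to a unique cycle of $f^2$, of the same length. A cycle of $f$ meeting $U_1$ thus has length dividing $4$.

Next let $z_0\in U_2$. The formula $f(z)=-(a/z)(1-z/a)(1-b/z)$ shows that, in the coordinate $z=z_0(1+x)$, the map $f^2$ acts on $p\Z_p$ by a series $g\in x+p\Z_p[[x]]$. All difference quotients of $g$ on $p\Z_p$ are congruent modulo $p^2$ to one constant $\mu\equiv1\pmod p$. If $g(x)\ne x$ and $\ell$ is prime, then
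\[
\frac{g^\ell(x)-x}{g(x)-x}\equiv1+\mu+\dots+\mu^{\ell-1}\not\equiv0\pmod{p^2}.
\]
So $g$ has no point of prime period. The same applies to the iterates of $g$, so all its periodic points are fixed. A cycle of $f$ meeting $U_2$ thus has length at most $2$.

Any other cycle lies in $U_0\cup U_3$. The image of this set misses $U_3$, so the cycle lies in $U_0$. There $f$ multiplies all distances by $p^k$, so the cycle is a fixed point.
\end{proof}

\subsection{Infinitely occurring portraits}
We finish with the proof of Theorem \ref{infinite}. Distinct parameters give distinct conjugacy classes, because the $4$-periodic critical point is unique and $a$ is a cross-ratio of its ordered orbit. By Theorem \ref{main}, F1 and F2 can occur only for $c=1/6$ and $c=5/2$. They do occur for these values \cite[\S5]{DK}.

If $c\equiv2\pmod5$, then $\Delta_1(c)\equiv3$ and $\Delta_2(c)\equiv2$ are not squares. By Theorems \ref{main} and \ref{periods}, the portrait is then I1. The curve $E_1$ has a rational point with $t=1/2\equiv4\pmod7$, and $E_2$ has one with $t=3/2\equiv5\pmod7$. Both curves have positive rank, so each has infinitely many rational points with the same reduction modulo $7$. By Theorems \ref{main} and \ref{periods}, these give infinitely many parameters with portrait I2 and infinitely many with portrait I3.\qed

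\end{document}
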